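\documentclass[3p]{elsarticle}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{tab}{Table}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\R}{\mathcal{R}}
\def\P{\mathcal{P}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Pf}{Pf}

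\begin{document}
\begin{frontmatter}

\title{Weak curvature tensors as contractions of curvature tensors
in arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a subalgebra $\h\subset\so(r,s)$ let $\R(\h)$ be the space of curvature
tensors and $\P(\h)$ the space of weak curvature tensors. Galaev proved case by
case that for irreducible $\h\subset\so(n)$ the space $\P(\h)$ is spanned by the
contractions $R(\cdot,x)$, $R\in\R(\h)$. We show that every element of $\P(\h)$
is a sum of two contractions, in any signature, provided that $\h$ has no
non-zero ideal of nilpotent endomorphisms. The number two is optimal. The proof
uses no classification, and it gives a direct proof of Leistner's theorem that
weak Berger subalgebras of $\so(n)$ are Berger algebras. We also show that the
contractions span $\P(\h)$ for all holonomy algebras of signature $(r,s)$,
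$r\le s$, if and only if $r\le1$ or $r=s=2$, and we find the signatures in which
they span $\P(\h)$ for all subalgebras.
\end{abstract}

\end{frontmatter}

\section{Introduction}

The holonomy algebras of Lorentzian manifolds were classified in
\cite{BBI,Leistner,GalM}. If such an algebra preserves an isotropic line, then it
induces a subalgebra $\h\subset\so(n)$ on the screen space. This subalgebra is a
\emph{weak Berger algebra}: it is spanned by the images of the elements of
$$\P(\h)=\{P\in V^*\otimes\h\mid (P(u)v,w)+(P(v)w,u)+(P(w)u,v)=0
\text{ for all }u,v,w\in V\},$$
where $V=\Real^n$. The hardest step of the classification is Leistner's theorem
\cite{Leistner} that every weak Berger subalgebra of $\so(n)$ is a Berger algebra,
and hence a Riemannian holonomy algebra. It was obtained by listing the weak Berger
algebras. The problem of finding a direct proof is posed in \cite{GalA,GalS}, and it
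is solved there for irreducible semisimple non-simple algebras.

The space $\P(\h)$ is related to the space $\R(\h)$ of curvature tensors by the map
$$\tau:V\otimes\R(\h)\to\P(\h),\qquad \tau(x\otimes R)=R(\cdot,x).$$
Galaev \cite{GalP} computed $\P(\h)$ for all irreducible Riemannian holonomy
algebras. Comparing the result with Alekseevsky's description of $\R(\h)$ \cite{Al},
he proved that $\tau$ is surjective for irreducible $\h\subset\so(n)$, $n\ge4$.

Here we strengthen this theorem in two directions. First, we prove that each
$P\in\P(\h)$ is a sum of \emph{two} contractions, and we find the irreducible
Riemannian holonomy algebras for which one is enough. The two-term statement holds in
any signature for every algebra without ideals of nilpotent endomorphisms. For
completely reducible algebras the bare surjectivity could also be derived from
\cite{Leistner,GalP} by complexification. Our proof is independent of these papers
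and of any list of representations, so it solves the problem mentioned above.

Second, we find out what happens without any assumption on $\h$. In Lorentzian
signature we compute the image and the cokernel of $\tau$ for every subalgebra. Then
we determine all signatures in which $\tau$ is surjective for every holonomy algebra,
and all signatures in which it is surjective for every subalgebra. That holonomy
algebras of index at least two behave differently from the Lorentzian ones was shown,
in another sense, in \cite{GalN}.

The main tool is identity \eqref{key}, which expresses the equation defining $\P(\h)$
through a Casimir operator. The idea of computing a kernel in this way goes back to
Kostant \cite{Ko}. The operator $\Omega$ used below is, up to sign, the conformal
weight operator of \cite{SW} for the adjoint representation. It was observed in
\cite{GalP} that if the highest component of $V\otimes\h$ lies in $\P(\h)$, then the
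highest root vector has rank two and defines a curvature tensor. Identity \eqref{key}
shows at once that no other trace-free component can occur.

The results are stated in Section \ref{secres}. In Section \ref{secexpl} we describe
$\P(\h)$ in the Euclidean case, and in Section \ref{seccomp} we compute the image of
$\tau$.

\section{Preliminaries: the spaces of curvature tensors}\label{secpre}

Let $V$ be a real or complex vector space with a non-degenerate symmetric form
$(\cdot,\cdot)$, and let $\h\subset\so(V)$ be a subalgebra. We identify $\so(V)$ with
$\Lambda^2V$ by $(u\wedge v)z=(u,z)v-(v,z)u$ and put
$\langle A,B\rangle=-\frac12\tr AB$. Then $\langle A,u\wedge v\rangle=(Au,v)$, and
$Ax=\iota_xA$, where $\iota_x$ is the contraction with $x$.

We regard $v\otimes A\in V\otimes\h$ as the map $y\mapsto(v,y)A$. Define
$$\partial:V\otimes\h\to\Lambda^3V,\quad\partial(v\otimes A)=v\wedge A,\qquad
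\rho:V\otimes\h\to V,\quad\rho(v\otimes A)=Av.$$
Then $\P(\h)=\ker\partial$. The map $\rho$ is the map $\widetilde{\Ric}$ of
\cite{GalP}, and as there we put $\P_0(\h)=\P(\h)\cap\ker\rho$.

The space $\R(\h)$ consists of the maps $R:\Lambda^2V\to\h$ satisfying the first
Bianchi identity. By the pair symmetry, such $R$ is given by a symmetric tensor
$\sum A_a\otimes B_a\in\odot^2\h$, with the convention
\begin{equation}\label{contr}
R(\cdot,x)=\sum A_ax\otimes B_a.
\end{equation}
For any $R\in\odot^2\h$ we have
$\partial R(\cdot,x)=\frac12\iota_x\sum A_a\wedge B_a$, and
\begin{equation}\label{bianchi}
R\in\R(\h)\iff R(\cdot,x)\in\P(\h)\text{ for all }x\iff\sum A_a\wedge B_a=0.
\end{equation}
The Ricci tensor is $\Ric(R)(x,y)=(\rho R(\cdot,x),y)$.

Let $L_\R(\h)\subset L_\P(\h)$ be the ideals of $\h$ spanned by the images of the
elements of $\R(\h)$ and $\P(\h)$, respectively. The algebra $\h$ is a \emph{Berger
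algebra} if $L_\R(\h)=\h$, and a \emph{weak Berger algebra} if $L_\P(\h)=\h$. Holonomy
algebras are Berger algebras. If $\tau$ is surjective, then $L_\R(\h)=L_\P(\h)$. We
call $\h$ \emph{weakly irreducible} if it preserves no proper non-zero non-degenerate
subspace.

The next lemma is well known, cf. \cite{Leistner,GalS}.

\begin{lemma}\label{split}
Let $V=V'\oplus V''$ be an $\h$-invariant orthogonal decomposition,
$\h'=\h\cap\so(V')$ and $\h''=\h\cap\so(V'')$. Then $\P(\h)=\P(\h')\oplus\P(\h'')$ and
$\R(\h)=\R(\h')\oplus\R(\h'')$, where the summands are computed in $V'$ and $V''$. If
$\h$ is a weak Berger algebra, then $\h=\h'\oplus\h''$, and both ideals are weak Berger
algebras.
\end{lemma}

{\it Proof.} For $u\in V'$ and $v,w\in V''$ the identity defining $P\in\P(\h)$ reads
$(P(u)v,w)=0$. Hence $P(V')\subset\h'$, and similarly $P(V'')\subset\h''$. Applying
this to $R(\cdot,x)$ we get $R(V',V)\subset\h'$, $R(V'',V)\subset\h''$ and
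$R(V',V'')=0$. All the statements follow. \qed

\medskip
If $A=u\wedge w\in\h$ is decomposable, then by \eqref{contr} and \eqref{bianchi}
\begin{equation}\label{RA}
R_A=A\otimes A\in\R(\h),\qquad R_A(\cdot,x)=Ax\otimes A,\qquad
\Ric(R_A)(x,y)=(A^2x,y).
\end{equation}
If $A\ne0$, its image is $\spa\{u,w\}$. Thus $u\otimes(u\wedge w)\in\im\tau$ whenever
$u\wedge w\in\h$.

\begin{lemma}\label{pF}
Let $F\subset V$ be a subspace, $p\notin F$, and $p\wedge F\subset\h$. Then each
$P\in\P(\h)$ with values in $p\wedge F$ belongs to $\im\tau$.
\end{lemma}

{\it Proof.} Write $P=p\otimes(p\wedge f)+\sum w_j\otimes(p\wedge f_j)$, where the
$f_j$ form a basis of $F$ and the $w_j$ lie in a complement to $p$ containing $F$. The
equation $\partial P=0$ means that $\sum w_j\wedge f_j=0$. By Cartan's lemma,
$\sum w_j\otimes f_j\in\odot^2F$. So $P$ is a linear combination of tensors
$p\otimes(p\wedge f)$ and $f\otimes(p\wedge f)$, $f\in F$. \qed

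\medskip
We call $\h$ \emph{nil-free} if it has no non-zero ideal consisting of nilpotent
endomorphisms. By Engel's theorem, completely reducible subalgebras are nil-free, and
so are subalgebras on which $\langle\cdot,\cdot\rangle$ is non-degenerate. In
particular, all subalgebras of $\so(n)$ are nil-free.

The ideal $[\h,\operatorname{rad}\h]$ always consists of nilpotent endomorphisms. Hence
$\h$ is nil-free if and only if it is a reductive Lie algebra whose centre contains no
non-zero nilpotent endomorphism. This property passes to ideals. It also passes to the
complexification $\h_\Co$, since the nilpotent central elements of $\h_\Co$ form a
subspace stable under conjugation.

\section{Main results}\label{secres}

In this section $V=\Real^{r,s}$ and $r\le s$.

\begin{theorem}\label{th1}
Let $\h\subset\so(r,s)$ be nil-free. Then every $P\in\P(\h)$ can be written as
$$P=(R_1+R')(\cdot,x)+R''(\cdot,y),$$
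where $x,y\in V$, $R_1,R',R''\in\R(\h)$, and $R_1$ is annihilated by $\h$. If $\h_\Co$
has no ideal $\so(U)$ with $U\subset V_\Co$ a non-degenerate subspace of dimension
three, then $R'$ and $R''$ can be chosen Ricci-flat.
\end{theorem}

\begin{corollary}\label{cor}
Every nil-free weak Berger subalgebra of $\so(r,s)$ is a Berger algebra.
\end{corollary}

For $r=0$ this is Leistner's theorem, and its proof requires only Lemma \ref{split} and
Section \ref{secexpl}. The further fact that Berger subalgebras of $\so(n)$ are
holonomy algebras is classical, and we do not reprove it.

Already in the setting of \cite{GalP} the number of terms in Theorem \ref{th1} cannot
be reduced.

\begin{proposition}\label{sharp}
Let $\h\subset\so(n)$ be an irreducible Riemannian holonomy algebra. Then every
$P\in\P(\h)$ is a single contraction $R(\cdot,x)$ if and only if $\P_0(\h)=0$ or
$\h=\su(2)\subset\so(4)$.
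\end{proposition}

The next two theorems concern arbitrary subalgebras.

\begin{theorem}\label{th2}
For every subalgebra $\h\subset\so(1,s)$ we have
$$\im\tau=\P(L_\R(\h)),\qquad\dim\coker\tau=\dim L_\P(\h)-\dim L_\R(\h).$$
In particular, $\tau$ is surjective for every Lorentzian holonomy algebra.
\end{theorem}

\begin{theorem}\label{th3}
{\rm(a)} The map $\tau$ is surjective for all holonomy algebras of pseudo-Riemannian
manifolds of signature $(r,s)$ if and only if $r\le1$ or $(r,s)=(2,2)$. In every other
signature it fails to be surjective for some weakly irreducible holonomy algebra.

{\rm(b)} The following conditions are equivalent:
\begin{itemize}
\item[\rm(i)] $\tau$ is surjective for all subalgebras of $\so(r,s)$;
\item[\rm(ii)] every weak Berger subalgebra of $\so(r,s)$ is a Berger algebra;
\item[\rm(iii)] $r=0$, or $r+s\le4$, or $(r,s)=(1,4)$.
\end{itemize}
\end{theorem}

The results on surjectivity are collected in Table \ref{table}. In the signatures of
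its last row we do not compute $\coker\tau$ for general algebras with nilpotent ideals.

\begin{tab}\label{table}
Surjectivity of $\tau$ for all algebras of a given class.
$$\begin{array}{|c|c|c|c|}\hline
(r,s)&\text{nil-free subalgebras}&\text{holonomy algebras}&\text{all subalgebras}\\\hline
r=0&\text{yes}&\text{yes}&\text{yes}\\\hline
r=1,\ s\le4&\text{yes}&\text{yes}&\text{yes}\\\hline
r=1,\ s\ge5&\text{yes}&\text{yes}&\text{no}\\\hline
r=s=2&\text{yes}&\text{yes}&\text{yes}\\\hline
r\ge2,\ s\ge3&\text{yes}&\text{no}&\text{no}\\\hline
\end{array}$$
\end{tab}

\begin{example}\rm
Suppose that a holonomy algebra $\g$ of any signature preserves an isotropic line
$\Real p$, and let $\h$ be the algebra induced on $p^\perp/\Real p$. Let $R\in\R(\g)$.
The identity for $R(\cdot,x)\in\P(\g)$, applied to $p$ and two vectors of $p^\perp$,
shows that $R(p,x)$ acts trivially on $p^\perp/\Real p$. So $R(\cdot,x)|_{p^\perp}$
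induces an element of $\P(\h)$. Every plane meets $p^\perp$, hence $\h$ is a weak
Berger algebra. By Corollary \ref{cor}, a nil-free screen holonomy algebra is a Berger
algebra in any signature.
\end{example}

\section{The explicit form of the elements of $\P(\h)$}\label{secexpl}

In this section $V$ is Euclidean of dimension $n$ and $\h\subset\so(V)$ is any
subalgebra. Let $(A_a)$ be an orthonormal basis of $\h$, and let $\pi:\so(V)\to\h$ be
the orthogonal projection. Put
$$\Omega=-\sum_aA_a\otimes\ad A_a,\qquad C=-\sum_a(\ad A_a)^2,\qquad
D=\Big(1+\frac12C\Big)^{-1},\qquad S(x,y)=D\pi(x\wedge y).$$
Here $\Omega$ is a symmetric operator on $V\otimes\h$, and $C\ge0$ is the Casimir
operator of $\h$. We let $C$ and $D$ act on the second factor of $V\otimes\h$; they
commute with $\Omega$. The tensor $S\in\odot^2\h$ is $\h$-invariant. Since
$(z,Bw)=\langle B,w\wedge z\rangle$, the adjoint of $\rho$ is
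$\rho^*z=\pi(\cdot\wedge z)$. Thus $D\rho^*z=S(\cdot,z)$.

\begin{lemma}
On $V\otimes\h$ we have
\begin{equation}\label{key}
1-\Omega=\partial^*\partial+\rho^*\rho.
\end{equation}
Moreover,
\begin{equation}\label{key2}
(1-\Omega)D\rho^*=\rho^*.
\end{equation}
\end{lemma}

{\it Proof.} For $v,w\in V$ and $A,B\in\h$,
\begin{align*}
\langle v\wedge A,w\wedge B\rangle&=\langle A,\iota_v(w\wedge B)\rangle
=(v,w)\langle A,B\rangle-(Aw,Bv)\\
&=(v,w)\langle A,B\rangle+([A,B]v,w)-(Av,Bw).
\end{align*}
On the other hand,
$$\langle\Omega(v\otimes A),w\otimes B\rangle
=-\sum_a(A_av,w)\langle A_a,[A,B]\rangle=-([A,B]v,w).$$
This proves \eqref{key}.

The matrix $\langle[A_a,A],A_b\rangle$ is skew-symmetric. Therefore
$$\sum_a[A_a,A]A_a=\frac12\sum_a[[A_a,A],A_a]=\frac12CA,$$
that is, $\rho\Omega=-\frac12\rho C$. Hence $\rho D(1-\Omega)=\rho(1-\Omega)D=\rho$, and
\eqref{key2} is the adjoint identity. \qed

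\medskip
As in \cite{GalP}, let $\P_1(\h)$ be the orthogonal complement of $\P_0(\h)$ in
$\P(\h)$.

\begin{proposition}\label{propS}
We have $\Omega\le1$ and $\P_0(\h)=\ker(1-\Omega)$. The $\P_1(\h)$-component of any
$P\in\P(\h)$ equals $S(\cdot,\rho P)$.

If $\h\ne0$ is irreducible, then the conditions $\P_1(\h)\ne0$, $S\in\R(\h)$ and
$2\tr_\h D=n$ are equivalent.
\end{proposition}

{\it Proof.} The first sentence follows from \eqref{key}. If $\partial P=0$, then
\eqref{key} and \eqref{key2} give
$$(1-\Omega)P=\rho^*\rho P=(1-\Omega)D\rho^*\rho P.$$
So $P-S(\cdot,\rho P)\in\P_0(\h)$. Moreover, $D\rho^*z=(1-\Omega)D^2\rho^*z$ is
orthogonal to $\ker(1-\Omega)$ for all $z$. This proves the second sentence.

Let $\h\ne0$ be irreducible. Then $\rho^*$ is injective. The symmetric invariant
operator $\rho D\rho^*=-\sum_a(DA_a)A_a$ is a scalar, and its trace is $2\tr_\h D$. By
\eqref{key} and \eqref{key2},
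$$\partial^*\partial\,S(\cdot,z)=\Big(1-\frac{2\tr_\h D}{n}\Big)\rho^*z.$$
Together with \eqref{bianchi} this gives the equivalence. \qed

\medskip
Now we turn to $\P_0(\h)$. Fix positive roots of $\h_\Co$. The form
$\langle\cdot,\cdot\rangle$ defines an inner product on the weights. The Casimir element
$-\sum A_a^2$ acts on the irreducible module with highest weight $\mu$ by
$c(\mu)=(\mu,\mu+2\sigma)$, where $\sigma$ is the half-sum of the positive roots.

Decompose $V_\Co$ into irreducible submodules. Below, $U$ denotes one of them, with
highest weight $\Lambda$ and highest vector $v_\Lambda$. By $\fa$ we denote a simple
ideal of $\h_\Co$, with highest root $\delta$ and root vector $A_\delta$.

\begin{proposition}\label{propP0}
{\rm(a)} The space $\P_0(\h_\Co)$ is the sum of the submodules generated by the vectors
$v_\Lambda\otimes A_\delta$, over all pairs $(U,\fa)$ with $(\Lambda,\delta)=1$. For
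each such pair, $A_\delta=v_\Lambda\wedge w$ for some $w\in V_\Co$.

{\rm(b)} Let $x,y\in V_\Co$ satisfy $(\fa x,y)\ne0$ for every simple ideal $\fa$. Then
each $P\in\P_0(\h_\Co)$ equals $R'(\cdot,x)+R''(\cdot,y)$ with $R',R''\in\R(\h_\Co)$.

{\rm(c)} If $\h_\Co$ has no ideal $\so(U)$ with $U$ non-degenerate of dimension three,
then $R'$ and $R''$ can be chosen Ricci-flat.
\end{proposition}

{\it Proof.} (a) The operator $\Omega$ vanishes on the tensor product of $V_\Co$ with
the centre, and it preserves each $U\otimes\fa$. On a component of $U\otimes\fa$ with
highest weight $\mu$ it acts by $\frac12(c(\mu)-c(\Lambda)-c(\delta))$. The vector
$v_\Lambda\otimes A_\delta$ generates the only component with $\mu=\Lambda+\delta$, and
there the eigenvalue is $(\Lambda,\delta)$. For any other component,
$\beta=\Lambda+\delta-\mu$ is a non-empty sum of positive roots, so
$$c(\Lambda+\delta)-c(\mu)=(\beta,\Lambda+\delta+\mu+2\sigma)>0.$$
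Since $\Omega\le1$, the eigenvalue $1$ can occur only on the highest component, and it
occurs exactly when $(\Lambda,\delta)=1$. In that case
$v_\Lambda\wedge A_\delta=\partial(v_\Lambda\otimes A_\delta)=0$, so $v_\Lambda$ divides
$A_\delta$.

(b) It suffices to treat one of the submodules from (a). Let $H\subset SO(V_\Co)$ be the
connected subgroup with Lie algebra $\h_\Co$. The orbit of $A_\delta$ spans $\fa$. Hence
the open set of those $h\in H$ for which $A=hA_\delta h^{-1}$ satisfies $(Ax,y)\ne0$ is
not empty. By analyticity, the tensors $hv_\Lambda\otimes A$ with $h$ in this set span
the submodule.

For such $h$ the vectors $Ax$ and $Ay$ are linearly independent, because
$(Ax,x)=(Ay,y)=0$ and $(Ax,y)=-(Ay,x)\ne0$. They form a basis of the image of
$A=hv_\Lambda\wedge hw$. Thus $hv_\Lambda=\alpha Ax+\alpha'Ay$ for some numbers
$\alpha,\alpha'$, and by \eqref{RA}
$$hv_\Lambda\otimes A=\alpha R_A(\cdot,x)+\alpha'R_A(\cdot,y).$$

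(c) By \eqref{RA} it is enough to show that $A_\delta^2=0$. From $A_\delta v_\Lambda=0$
we get $(v_\Lambda,v_\Lambda)=(v_\Lambda,w)=0$. So
$A_\delta^2z=-(w,w)(v_\Lambda,z)v_\Lambda$. Suppose that $A_\delta^2\ne0$. Comparing
weights, we get $\Lambda=\delta$. Then $U\simeq\fa$, and $\ad A_\delta$ has rank at most
two on $\fa$.

If the rank of $\fa$ were at least two, then $\delta-\gamma$ would be a root for some
simple root $\gamma$. The image of $\ad A_\delta$ would then contain non-zero vectors of
the three weights $\delta$, $0$ and $\delta-\gamma$. Hence $\fa\simeq\mathfrak{sl}(2,\Co)$
and $\dim U=3$. Now $A_\delta$ has rank two both on $U$ and on $V_\Co$, so $\fa$
annihilates an invariant complement to $U$. This complement is orthogonal to $U=\fa U$.
Therefore $U$ is non-degenerate and $\fa=\so(U)$, which was excluded. \qed

\medskip
For irreducible $\h$ the last two propositions show that $\tau$ is surjective. With
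Lemma \ref{split} this already proves Leistner's theorem.

\section{Computation of the image of $\tau$}\label{seccomp}

\subsection{Nil-free algebras}

\begin{lemma}\label{compact}
Let $V$ be complex, and let $\h\subset\so(V)$ be a nil-free weak Berger algebra. Then
$V=E_\Co$ and $\h=\kk_\Co$ for a Euclidean subspace $E\subset V$ and a subalgebra
$\kk\subset\so(E)$.
\end{lemma}

{\it Proof.} By Lemma \ref{split} we may assume that $\h$ is weakly irreducible. Every
compact subgroup of $O(n,\Co)$ is conjugate to a subgroup of $O(n)$. So it suffices to
find a real form of $\h$ that generates a compact group. Write $\h=\fs\oplus\fz$, where
$\fs$ is semisimple and $\fz$ is the centre. If $\fz=0$, we take the compact form of
$\fs$.

Let $\fz\ne0$. The generalized weight spaces $V^\lambda$ of $\fz$ are $\h$-invariant,
and $V^\lambda\perp V^\mu$ unless $\lambda+\mu=0$. Since $\h$ is weakly irreducible and
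$\fz$ contains no non-zero nilpotent element, $V=V^\lambda\oplus V^{-\lambda}$ with
$\lambda$ injective on $\fz$. Thus $\fz=\Co Z$ and $Z=J+N$, where $J=\pm1$ on
$V^{\pm\lambda}$, and $N\in\so(V)$ is nilpotent and commutes with $\h$. If $N=0$, we take
the sum of $\Real iJ$ and the compact form of $\fs$.

Suppose that $N\ne0$. Let $W$ be either of the isotropic spaces $V^{\pm\lambda}$; then
$NW\ne0$. Let $P\in\P(\h)$. For $u,v\in W$ the identity defining $P$ gives
$P(u)v=P(v)u$. Hence
$$P(Nu)v=P(v)Nu=NP(v)u=NP(u)v.$$
The elements of $\h$ that coincide on $W$ with $NB$ for some $B\in\h$ form an ideal. They
are nilpotent on $W$, hence on $V=W\oplus W^*$. So this ideal is zero. It contains
$P(Nu)$, and therefore $P(u)N=NP(u)=0$ on $W$.

On the $\h$-module $NW$ the elements of $\fs$ are traceless, while $Z$ has non-zero
trace. Hence $P(u)\in\fs$ for all $u\in W$. This holds for both choices of $W$, so
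$L_\P(\h)\subset\fs$, a contradiction. \qed

\medskip
{\bf Proof of Theorem \ref{th1}.} Each ideal of $\h$ has a complementary ideal that
commutes with it. So we may replace $\h$ by $L_\P(\h)$. In the situation of Lemma
\ref{split}, representations of the required form on $V'$ and $V''$ give one on $V$: we
add the corresponding curvature tensors and the corresponding vectors. Thus we may assume
that $\h\ne0$ is a weakly irreducible weak Berger algebra.

By Lemma \ref{compact}, $\h_\Co=\kk_\Co$ with $\kk\subset\so(E)$ and $E$ Euclidean. We
apply Section \ref{secexpl} to $\kk$ and complexify. The maps $\pi$, $C$ and $S$ are
determined by the trace form, so they are also defined over $\Real$ for $\h$. We get
$$P=P_0+S(\cdot,\rho P),\qquad P_0\in\P_0(\h),$$
for all $P\in\P(\h)$. The invariant subspace $\rho(\P(\h))\subset V$ has the same
complexification as $\rho(\P(\kk))\subset E$. It is therefore non-degenerate, and equals
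$0$ or $V$.

If $\rho P\ne0$, then $S(\cdot,z)\in\P(\h)$ for all $z\in V$, so $S\in\R(\h)$ by
\eqref{bianchi}. In this case put $x=\rho P$ and $R_1=S$. If $\rho P=0$, take any
$x\ne0$ and put $R_1=0$.

Let $\fa\subset\h_\Co$ be a simple ideal. The common kernel of the semisimple ideal
$\fa+\bar\fa$ is the complexification of a proper non-degenerate invariant subspace of
$V$, so it is zero. As $x$ is real, $\fa x\ne0$. Hence the vectors $y\in V$ with
$(\fa x,y)=0$ form a proper subspace. Choose $y$ outside these finitely many subspaces.
Proposition \ref{propP0} gives $P_0=R'(\cdot,x)+R''(\cdot,y)$, and it remains to replace
$R'$ and $R''$ by their real parts. \qed

\medskip
{\bf Proof of Proposition \ref{sharp}.} If $\P_0(\h)=0$, we apply Proposition
\ref{propS}. Otherwise, by \cite[Table 1]{GalP}, $\h$ is one of the algebras
$$\so(n)\ (n\ge3),\qquad\uu(m),\ \su(m),\ \spp(m),\ \spp(m)\oplus\spp(1)\ (m\ge2),\qquad
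G_2,\qquad\mathfrak{spin}(7),$$
and $\P_0(\h)\ne0$ for each of them. Let $\h_0$ be the ideal spanned by the images of the
elements of $\P_0(\h)$.

We claim that for each $x\ne0$ the evaluation $P\mapsto P(x)$ maps $\P_0(\h)$ onto $\h_0$.
Indeed, let $(U,\fa)$ be as in Proposition \ref{propP0}(a). Since $U+\bar U=V_\Co$, the
real vector $x$ is not orthogonal to $U$. So $(hv_\Lambda,x)\ne0$ on a non-empty open
subset of $H$, and the values $(hv_\Lambda,x)hA_\delta h^{-1}$ span $\fa$.

Suppose that $\dim\h_0\ge n$. The pairs $(x,P)$ with $|x|=1$, $P\in\P_0(\h)$ and $P(x)=0$
form a manifold of dimension $n-1+\dim\P_0(\h)-\dim\h_0<\dim\P_0(\h)$. Hence some
$P\in\P_0(\h)$ is injective. Such $P$ is not of the form $R(\cdot,x)$, because $R(x,x)=0$.

If $\h$ is simple, then $\h_0=\h$. Passing to subalgebras, we see that $\h_0$ contains
$\su(m)$ for $\uu(m)$, contains $\spp(m)$ for $\spp(m)\oplus\spp(1)$, and contains both
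simple ideals for $\so(4)$. Thus $\dim\h_0\ge n$, except for $\uu(2)$ and $\su(2)$.

For $\uu(2)$ we have $2\tr_\h D=2(1+3\cdot\frac13)=4$, so $S\in\R(\h)$. The element
$S(x,Jx)$, where $J$ is the complex structure, has a non-zero central component. So the
evaluation at $x$ maps $\P(\uu(2))$ onto $\uu(2)$, and the same dimension count applies
to $\P(\uu(2))$.

Let $\h=\su(2)$. Then $\dim\P(\h)=12-4=8$ and $\dim\R(\h)=6-1=5$. For $x\ne0$ the space
$\{P\mid P(x)=0\}$ has dimension $5$. The map $R\mapsto R(\cdot,x)$ is injective by
\eqref{contr}, since $A\mapsto Ax$ is injective. So its image is this whole space.
Finally, every linear map $\Real^4\to\su(2)$ has a non-zero kernel. \qed

\subsection{Lorentzian signature}

{\bf Proof of Theorem \ref{th2}.} Both equalities hold for nil-free algebras by Theorem
\ref{th1}, and they are compatible with Lemma \ref{split}. By induction on $\dim V$ we may
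assume that $\h$ is weakly irreducible and not nil-free. Then $\dim V\ge3$ and $\h$ is
reducible, so it preserves an isotropic line $\Real p$.

Such algebras belong to the four types of B\'erard-Bergery and Ikemakhen \cite{BBI}. We
need only the following feature, which is common to all four types. There is a
decomposition $V=\Real p\oplus E\oplus\Real q$, with $q$ isotropic, $(p,q)=1$ and
$E=\{p,q\}^\perp$, such that
$$\h=\{\hat A\mid A\in\kk\}\oplus(p\wedge F),\qquad\hat A=A+p\wedge\chi(A).$$
Here $\kk\subset\so(E_1)$ is a subalgebra, $E_1\subset E$,
$E_1\subset F\subset E\oplus\Real q$, and $\chi:\kk\to E\oplus\Real q$ is linear. (In
types 1--3 one has $E_1=E$. In type 1 one has $F=E\oplus\Real q$, and otherwise $F=E_1$.)

Let a bar denote the projection $\h\to\kk$, and put $\kk_0=L_\P(\kk)$. For $P\in\P(\h)$
write $\bar P=Q+p\otimes\theta(P)$ with $Q\in(E\oplus\Real q)\otimes\kk$. Reducing
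$\partial P=0$ modulo $p$, we get $\partial Q=0$. As $\kk\subset\Lambda^2E_1$, this forces
$Q\in E_1\otimes\kk$, so $Q\in\P(\kk)$. Note that $\theta(P)=\bar P(q)$, and that
$\bar P(y)\in\kk_0$ for $y\in p^\perp$.

The map $\theta:\P(\h)\to\kk$ is surjective. Indeed, if $A=\sum w_j\wedge f_j\in\kk$ with
$w_j,f_j\in E_1$, then $p\otimes\hat A+\sum w_j\otimes(p\wedge f_j)\in\P(\h)$. We claim
that
\begin{equation}\label{imtau}
\im\tau=\theta^{-1}(\kk_0).
\end{equation}
Every plane meets $p^\perp$. Hence $\bar R(x,y)\in\kk_0$ for all $R\in\R(\h)$ and
$x,y\in V$, which gives the inclusion $\subset$.

For the converse we use the curvature tensors from \cite{Gal1}. Given
$Q=\sum v_a\otimes B_a\in\P(\kk)$, put
$$R_Q=\sum\big((p\wedge v_a)\otimes\hat B_a+\hat B_a\otimes(p\wedge v_a)\big).$$
By \eqref{bianchi}, $R_Q\in\R(\h)$. By \eqref{contr},
$$\bar R_Q(\cdot,x)=(p,x)Q-p\otimes Q(x).$$
Taking $x=q$ and $x\in E_1$, we see that the projection of $\im\tau$ contains
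$\P(\kk)\oplus(p\otimes\kk_0)$. So any $P\in\theta^{-1}(\kk_0)$ is congruent modulo
$\im\tau$ to a tensor with values in $p\wedge F$. Lemma \ref{pF} now gives \eqref{imtau}.

By \eqref{RA}, $p\wedge F\subset L_\R(\h)$. Together with the above this shows that
$$L_\P(\h)=\h,\qquad L_\R(\h)=\{X\in\h\mid\bar X\in\kk_0\},\qquad
\coker\tau\simeq\kk/\kk_0.$$
Finally, $\im\tau\subset\P(L_\R(\h))\subset\theta^{-1}(\kk_0)=\im\tau$. \qed

\begin{example}\rm
For Lorentzian holonomy algebras the number of terms is unbounded. Let
$\kk=\so(3)\oplus\so(m)$ act on $E=\Real^3\otimes\Real^m$, $m\ge3$, and consider the
holonomy algebra $\h=\kk\ltimes(p\wedge E)$ \cite{GalM}. By \cite[Table 1]{GalP},
$\P_0(\kk)=0$, so $\P(\kk)=\{S(\cdot,z)\mid z\in E\}$. For $R\in\R(\h)$ we have
$\bar R(\cdot,q)\in\P(\kk)$, since $R(q,q)=0$. Hence $\theta(R(\cdot,x))=-\bar R(x,q)$
belongs to $\{S(z,z')\mid z,z'\in E\}$. Since $\theta$ is surjective, $N$ terms can
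suffice for all $P$ only if $6mN\ge\dim\kk$. This gives $N>(m-1)/12$.
\end{example}

\subsection{Index at least two}

\begin{lemma}\label{dim4}
If $\dim V=4$, then $\tau$ is surjective for every subalgebra $\h\subset\so(V)$.
\end{lemma}

{\it Proof.} Write $A\wedge A=2\Pf(A)\,\mathrm{vol}$. Suppose first that $\Pf$ does not
vanish identically on $\h$. Then the invertible elements are dense in $\h$, the map
$\partial$ is surjective, and $\dim\P(\h)=4\dim\h-4$.

Let $\phi\in(V\otimes\h)^*$ annihilate $\im\tau$. For each $x$ the quadratic form
$A\mapsto\phi(Ax\otimes A)$, regarded as a functional on $\odot^2\h$, vanishes on the
hyperplane $\R(\h)$. So $\phi(Ax\otimes A)=\xi(x)\Pf(A)$ for a unique $\xi\in V^*$. If
$\xi=0$, then $\phi(V\otimes A)=0$ for all invertible $A\in\h$, hence $\phi=0$. Thus
$\im\tau$ has codimension at most $4$ in $V\otimes\h$, and $\im\tau=\P(\h)$.

Suppose now that $\Pf|_\h=0$. Then $\h$ is a linear space of decomposable bivectors. So
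either $\h=p\wedge F$, or $\h=\Lambda^2U$ with $\dim U=3$. In the first case we use Lemma
\ref{pF}. In the second case $\P(\h)=\ker(U\otimes\Lambda^2U\to\Lambda^3U)$ is an
irreducible $GL(U)$-module. It is therefore spanned by the tensors
$u\otimes(u\wedge w)$, and these lie in $\im\tau$. \qed

\medskip
In the next two lemmas $r\ge2$ and $s\ge3$. We write $V=L\oplus E\oplus L'$, where
$L=\spa\{p_1,p_2\}$ and $L'=\spa\{q_1,q_2\}$ are isotropic, $(p_i,q_j)=\delta_{ij}$, and
$E=(L\oplus L')^\perp$. We fix $e\in E$ with $(e,e)=1$.

\begin{lemma}\label{borel}
The elements $X=2q_1\wedge p_1+q_2\wedge p_2$ and $Y=p_1\wedge q_2+p_2\wedge e$ span a weak
Berger algebra $\mathfrak b$ with $\R(\mathfrak b)=0$.
\end{lemma}

{\it Proof.} We have $[X,Y]=Y$ and $p_1\wedge X=p_2\wedge Y$. So $\mathfrak b$ is a
subalgebra, and $p_1\otimes X-p_2\otimes Y\in\P(\mathfrak b)$. The products
$$X\wedge X=4q_1\wedge p_1\wedge q_2\wedge p_2,\quad
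X\wedge Y=2q_1\wedge p_1\wedge p_2\wedge e,\quad
Y\wedge Y=2p_1\wedge q_2\wedge p_2\wedge e$$
are linearly independent. By \eqref{bianchi}, $\R(\mathfrak b)=0$. \qed

\begin{lemma}\label{hol}
Let $I=p_1\wedge q_1+p_2\wedge q_2$ and $\n=(L\wedge E)\oplus\Lambda^2L$. Then
$\h=\Real I\oplus\n$ is a weakly irreducible holonomy algebra for which $\tau$ is not
surjective.
\end{lemma}

{\it Proof.} {\it The map $\tau$ is not surjective.} The tensor
$$P=e\otimes I+q_1\otimes(p_1\wedge e)+q_2\otimes(p_2\wedge e)$$
satisfies $\partial P=0$ and $P(e)=I$. Write any $R\in\R(\h)$ as
$$R=a\,I\otimes I+I\otimes B+B\otimes I+R',\qquad
B=p_1\wedge w_1+p_2\wedge w_2+b\,p_1\wedge p_2,$$
with $w_i\in E$ and $R'\in\odot^2\n$. In the last condition of \eqref{bianchi} the terms
that contain $q_1$ or $q_2$ are $a\,I\wedge I+2I\wedge B$. Their vanishing gives $a=0$ and
$w_1=w_2=0$. Hence $R(e,x)\equiv(Bx,e)I=0$ modulo $\n$ for all $x$. So $P\notin\im\tau$.

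{\it The algebra is weakly irreducible.} Let $U$ be a non-degenerate invariant subspace.
Both $U$ and $U^\perp$ are invariant under $I$, so one of them, say $U$, contains a non-zero
vector of the eigenspace $L'$. Applying $L\wedge E$ twice, we get $E\oplus L\subset U$. Then
$U^\perp\subset L\subset U$, and $U^\perp=0$.

{\it It is a holonomy algebra.} On $\Real^4\times E$, with coordinates $u_1,u_2,v_1,v_2$ and
$z\in E$, consider the metric
$$g=2du_1(dv_1+f_1du_1)+2du_2(dv_2+f_2du_2)+(dz,dz),$$
$$f_1=u_2v_1+\tfrac12(z,z),\qquad f_2=-u_1v_2+\tfrac12(z,z).$$
(The terms linear in $v_i$ are modelled on surface connections with skew-symmetric Ricci
tensor \cite{De}.) We identify the tangent spaces with $V$ by means of the vector fields
$p_i=\partial_{v_i}$, $q_i=\partial_{u_i}-f_i\partial_{v_i}$ and the constant fields $w\in E$.
The non-zero brackets are
$$[q_1,p_1]=u_2p_1,\quad[q_2,p_2]=-u_1p_2,\quad[q_i,w]=(z,w)p_i,\quad
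[q_1,q_2]=v_1p_1+v_2p_2.$$
Define $\omega=\omega_1du_1+\omega_2du_2$ by
$$\omega_1=-u_2\,p_1\wedge q_1-p_1\wedge z-v_1\,p_1\wedge p_2,\qquad
\omega_2=u_1\,p_2\wedge q_2-p_2\wedge z-v_2\,p_1\wedge p_2.$$
This form is $\so(V)$-valued, and $\omega(\xi)\eta-\omega(\eta)\xi=[\xi,\eta]$ for all fields
$\xi,\eta$ of the frame. So it is the Levi-Civita connection form.

The form $\omega$ takes values in the Lie algebra
$\tilde\h=\spa\{p_1\wedge q_1,p_2\wedge q_2\}\oplus\n$. As $[\tilde\h,\tilde\h]\subset\n$, the
algebra $\h$ is an ideal of $\tilde\h$, and the curvature is congruent to
$(du_1\wedge du_2)I$ modulo $\n$. By the Ambrose--Singer theorem, the holonomy algebra is
contained in $\h$. At the origin $\omega=0$, so the curvature there equals $d\omega$, and
$$R(q_1,q_2)=I,\qquad R(q_i,w)=p_i\wedge w,\qquad R(q_1,p_1)=p_1\wedge p_2.$$
These elements span $\h$. \qed

\medskip
{\bf Proof of Theorem \ref{th3}.} (a) Surjectivity follows from Theorem \ref{th1} for $r=0$,
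from Theorem \ref{th2} for $r=1$, and from Lemma \ref{dim4} for $r=s=2$. In all other cases
Lemma \ref{hol} applies.

(b) Clearly (i) implies (ii). Assume (iii). The cases $r=0$ and $r=s=2$ are covered by Theorem
\ref{th1} and Lemma \ref{dim4}. If $r=1$ and $s\le4$, then the algebra $\kk$ in the proof of
Theorem \ref{th2} is contained in $\so(3)$. All its elements are decomposable, so $\kk_0=\kk$
by \eqref{RA}. This gives (i).

Suppose that (iii) fails. If $r\ge2$, then (ii) fails by Lemma \ref{borel}. If $r=1$ and
$s\ge5$, take $\h=\kk\ltimes(p\wedge E)$ with $\kk=\Real(e_1\wedge e_2+e_3\wedge e_4)$, where
the $e_i\in E$ are orthonormal. No non-zero vector divides the generator of $\kk$, so
$\P(\kk)=0$. The proof of Theorem \ref{th2} gives $L_\P(\h)=\h$ and $L_\R(\h)=p\wedge E$, and
(ii) fails again. \qed

\begin{thebibliography}{99}

\bibitem{Al} D.\,V.~Alekseevsky, Riemannian spaces with exceptional holonomy groups,
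Funct. Anal. Appl. 2 (1968), 97--105.

\bibitem{BBI} L.~B\'erard-Bergery, A.~Ikemakhen, On the holonomy of Lorentzian manifolds,
Proc. Sympos. Pure Math. 54, Part 2 (1993), 27--40.

\bibitem{De} A.~Derdzinski, Connections with skew-symmetric Ricci tensor on surfaces,
Results Math. 52 (2008), 223--245.

\bibitem{Gal1} A.\,S.~Galaev, The spaces of curvature tensors for holonomy algebras of
Lorentzian manifolds, Differential Geom. Appl. 22 (2005), 1--18.

\bibitem{GalM} A.\,S.~Galaev, Metrics that realize all Lorentzian holonomy algebras,
arXiv:math/0502575.

\bibitem{GalP} A.\,S.~Galaev, One component of the curvature tensor of a Lorentzian manifold,
J. Geom. Phys. 60 (2010), 962--971.

\bibitem{GalN} A.\,S.~Galaev, Note on the holonomy groups of pseudo-Riemannian manifolds,
arXiv:math/0406397.

\bibitem{GalA} A.\,S.~Galaev, About the classification of the holonomy algebras of Lorentzian
manifolds, arXiv:1211.5965.

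\bibitem{GalS} A.\,S.~Galaev, Holonomy groups of Lorentzian manifolds, Russian Math. Surveys 70
(2015), 249--298; arXiv:1611.01551.

\bibitem{Ko} B.~Kostant, Lie algebra cohomology and the generalized Borel--Weil theorem,
Ann. of Math. 74 (1961), 329--387.

\bibitem{Leistner} T.~Leistner, On the classification of Lorentzian holonomy groups,
J. Differential Geom. 76 (2007), 423--484.

\bibitem{SW} U.~Semmelmann, G.~Weingart, The Weitzenb\"ock machine, Compos. Math. 146 (2010),
507--540.

\end{thebibliography}
\end{document}
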